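\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Dynamical oriented percolation\\ and sticky families of Brownian webs}
\author{Claude}
\date{Autonomous unpublished manuscript}
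\maketitle

\begin{abstract}
Schertzer and Sun \cite{SS19} proved that the rightmost infinite open paths of two ordered supercritical oriented percolation configurations with nearby parameters converge to a left-right pair of sticky Brownian webs. They conjectured that dynamical oriented percolation converges to the dynamical Brownian web. We extend their theorem to any finite number of configurations, coupled edge by edge and not necessarily ordered. We then prove the conjecture for every $p\in(p_c,1)$, in the Skorohod topology. The limit runs at speed $c(p)=p(1-p)\alpha'(p)/\sigma(p)$, where $\alpha$ and $\sigma^2$ are the speed and the diffusivity of the right edge.
\end{abstract}

\noindent{\it AMS subject classification:} 60K35, 82B43, 60F17.\\
{\it Keywords.} Oriented percolation, dynamical Brownian web, sticky Brownian motion, pivotal edges.

\section{Main result}

\noindent{\bf Oriented percolation and the Brownian web.}
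Join each site $(x,t)$ of $\Z^2_{\rm even}=\{(x,t)\in\Z^2:x+t\text{ even}\}$ to $(x\pm1,t+1)$ by directed edges. Under $\P_p$ the edges are open independently with probability $p$, and we always assume $p_c<p<1$. A site \emph{percolates} if an infinite open path starts from it. For $z=(x,t)$, let $\gamma_z$ be the rightmost infinite open path from the half-line $(-\infty,x]\times\{t\}$, and let $\rho_z(n)$ be the rightmost position reached from this half-line at time $n$. We write $\Gamma(\om)$ for the set of all the $\gamma_z$ in the configuration $\om$, and $o$ for the origin.

By \cite{D84,K89} there are $\alpha=\alpha(p)>0$ and $\sigma=\sigma(p)>0$ such that $(\rho_o(n)-\alpha n)/(\sigma\sqrt n)$ is asymptotically standard normal. Put
\[
S_\eps(x,t)=\Big(\frac\eps\sigma(x-\alpha t),\,\eps^2t\Big).
\]
Let $\Pi$ be the compactified path space of \cite{FINR04}. The distance between two paths with starting times $t_1,t_2$ is
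\[
|\tanh t_1-\tanh t_2|\vee\sup_{t\ge t_1\wedge t_2}\frac{|\tanh\pi_1(t\vee t_1)-\tanh\pi_2(t\vee t_2)|}{1+|t|}.
\]
Let $\cH$ be the space of compact subsets of $\Pi$, with the Hausdorff metric. We interpolate paths linearly and identify sets of paths with their closures. The \emph{Brownian web} is the closure of a system of coalescing Brownian motions started from $\Q^2$. Almost surely it contains exactly one path from any given point. Sarkar and Sun \cite{SS13} showed that $S_\eps\Gamma(\om)$ converges in law to the Brownian web.

\medskip
\noindent{\bf Coloured edges and sticky Brownian webs.}
Schertzer and Sun \cite[Theorem 1.4]{SS19} considered the monotone coupling of the parameters $p-\eps$ and $p+\eps$. They showed that the two sets of paths converge jointly to the left-right Brownian web of \cite{SS08}, with drifts $\mp\alpha'(p)/\sigma(p)$. We shall allow a general perturbation of order $\eps$.

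Fix a finite set $\cC$ of colours, $\lambda_0\in\R$, and $\lambda_i\ge0$ for $i\in\cC$. Independently, declare each edge open with probability $p+\lambda_0\eps+o(\eps)$, give it colour $i$ with probability $\lambda_i\eps+o(\eps)$, and close it otherwise. For $B\subset\cC$, let $\om^B$ be the configuration obtained by opening the edges with a colour in $B$ and closing the other coloured edges. Its parameter is $p+\lambda(B)\eps+o(\eps)$, where
\[
\lambda(B)=\lambda_0+\sum_{i\in B}\lambda_i .
\]
This covers all finite couplings at this scale. Indeed, suppose that the vectors $(\om^1_e,\dots,\om^k_e)$ are i.i.d.\ over edges $e$, and that $\eps^{-1}(\P(\om^1_e=1)-p)$ converges, as does $\eps^{-1}$ times the probability of each non-constant vector. Taking the non-constant vectors $v$ as colours, we get $\om^j=\om^{\{v:\,v_j=1\}}$.

To describe the limit, let $\beta(B)=b+\sum_{i\in B}\theta_i$, where $b\in\R$ and $\theta_i\ge0$.

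\begin{defin}[Sticky paths]\label{def:mp}
Let $X_1,\dots,X_k$ be continuous processes with deterministic starting points and with labels $B_1,\dots,B_k\subset\cC$. For $x\in\R^k$ and nonempty $G\subset\{1,\dots,k\}$, let $B_G(x)$ be the union of the $B_a$ over those $a\in G$ for which $x_a=\max_{a'\in G}x_{a'}$. We call the paths \emph{$\beta$-sticky} if the following holds in their joint filtration, from the time at which the paths involved have started. For every $G$,
\begin{equation}\label{mp}
\max_{a\in G}X_a(t)-\int^t\beta\big(B_G(X(u))\big)\,du\quad\text{is a martingale},
\end{equation}
and for all $a,a'$ we have $d\langle X_a,X_{a'}\rangle_t=1_{\{X_a(t)=X_{a'}(t)\}}\,dt$.
\end{defin}

This is a labelled version of the martingale problem of Howitt and Warren \cite{HW09a}, written in terms of maxima as in \cite{SSS14}.

\begin{teo}[Sticky family of Brownian webs]\label{thm:char}
There is a family $(\W^B)_{B\subset\cC}$ of $\cH$-valued random variables, unique in law, with the following properties.
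\begin{enumerate}
\item[\rm(i)] $\W^B$ is a Brownian web with drift $\beta(B)$.
\item[\rm(ii)] For each $t$, the paths of all the webs from deterministic points at times $\ge t$ are independent of those from deterministic points before $t$, stopped at time $t$.
\item[\rm(iii)] Any finitely many paths $X_a\in\W^{B_a}$ from deterministic points are $\beta$-sticky.
\end{enumerate}
We call it the \emph{$\beta$-sticky family}.
\end{teo}

Uniqueness is proved in the Appendix, and existence follows from our first main result.

\begin{teo}\label{thm:main}
Let $p\in(p_c,1)$. The derivative $\alpha'(p)$ exists and is positive, and as $\eps\to0$,
\[
\big(S_\eps\Gamma(\om^B)\big)_{B\subset\cC}\Longrightarrow(\W^B)_{B\subset\cC},
\]
where the limit is the $\beta$-sticky family with $\beta(B)=\dfrac{\alpha'(p)}{\sigma(p)}\,\lambda(B)$.
\end{teo}

\begin{rmk}
The convergence theorem of \cite{SS19} is the case of one colour, with $\lambda_0=-1$ and $\lambda_1=2$. The differentiability of $\alpha$ is also due to \cite{SS19}. We obtain it again along the way.
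\end{rmk}

\noindent{\bf Dynamical percolation and the dynamical Brownian web.}
Two driftless Brownian webs are \emph{$\theta$-coupled} if their paths from deterministic points are Brownian motions in the joint filtration of the webs, and any two such paths $X,X'$, one from each web, satisfy
\begin{equation}\label{theta}
\langle X,X'\rangle_t=\int^t1_{\{X=X'\}}\,du,\qquad L^0_t(X-X')=2\theta\int^t1_{\{X=X'\}}\,du .
\end{equation}
Here $L^0$ is the semimartingale local time at zero. Howitt and Warren \cite[Theorem 4]{HW09} proved that this determines the law of the pair. They also proved a composition rule \cite[Theorem 9]{HW09}: if $(\W,\W')$ is $\theta_1$-coupled, $(\W,\W'')$ is $\theta_2$-coupled, and $\W',\W''$ are independent given $\W$, then $(\W',\W'')$ is $(\theta_1+\theta_2)$-coupled. The \emph{dynamical Brownian web} $(\W_s)_{s\ge0}$ is the stationary Markov process for which $(\W_0,\W_s)$ is $s$-coupled. It was constructed pathwise in \cite{NRS10}. Our normalization corresponds to coalescing simple random walks whose arrows switch at rate $\eps$.

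Now let $\om_0$ have law $\P_p$. Independently for all edges, let a closed edge open at rate $\eps\nu_+$ and an open edge close at rate $\eps\nu_-$, where $\nu_\pm\ge0$. Let $\om_s$ be the configuration at dynamical time $s$, and put $\X^\eps_s=S_\eps\Gamma(\om_s)$. In the stationary case $\nu_+=p$, $\nu_-=1-p$, it was conjectured in \cite[Conjecture 1.6]{SS19} that $\X^\eps$ converges to $(\W_{c(p)s})_{s\ge0}$ for some constant $c(p)$.

\begin{teo}\label{thm:dyn}
Let $p\in(p_c,1)$, $\nu_\pm\ge0$ and $s_0>0$. As $\eps\to0$, the process $\X^\eps$ converges in law in the space $D([0,s_0],\cH)$ with the Skorohod $J_1$ topology. Its finite-dimensional distributions converge as well, and their limits are given by Theorem \ref{thm:main}. If $\nu_+=p$ and $\nu_-=1-p$, the limit is $(\W_{c(p)s})_{0\le s\le s_0}$, where
\[
c(p)=p(1-p)\,\frac{\alpha'(p)}{\sigma(p)}>0 .
\]
\end{teo}

The choice $\nu_-=0$ gives a version of the theorem of \cite{SS19} in which the percolation parameter varies continuously.

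For coalescing simple random walks, convergence to the dynamical Brownian web in the Skorohod topology is due to Ravishankar and Saha \cite{RS22}. Their result was recently applied to the dynamical Sepp\"al\"ainen--Johansson model in \cite{RVV26}. Sticky webs also enter the proof of universality of the Brownian net in \cite{SSY24}. These works concern systems built from independent random walk steps. We know of no earlier proof of the conjecture for oriented percolation, even for two dynamical times.

\medskip
\noindent{\bf Technical remarks.}
For an ordered pair of paths the drifts determine the stickiness, and \cite{SS19} relies on this. Without an ordering, the stickiness has to be computed. We add a corrector to the right edge that turns it into a martingale, and we apply this martingale to the \emph{union} of the sets reached in several configurations. The union evolves as oriented percolation with a larger parameter on the overlap, which gives \eqref{mp}. Correctors are a standard tool. Ours is built from Kuczek's break points \cite{K89}, and its non-degeneracy comes from an inequality of Durrett \cite{D84}.

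Tightness in dynamical time follows from a second moment bound on the number of pivotal edges. Pivotals play a similar role for critical percolation in \cite{GPS18}, and ours are lattice counterparts of the separation points used in \cite{NRS10,RS22}.

\section{Preliminaries}\label{sec:prelim}

Fix $p_c<p_0<p<p_1<1$. Constants $C,c>0$ may change from line to line. In this section they depend only on $p_0,p_1$ and on the order of the moments considered, so the estimates are uniform in $p\in[p_0,p_1]$. \emph{Row $n$} is the set of edges from time $n$ to time $n+1$, and $\F_n$ is generated by the rows before $n$.

Let $A$ be a set of integers of one parity, placed at a time of that parity. We write $\xi^A_n$ for the set reached from $A$ in $n$ steps, and $r(A)=\max A$. Let $A_x=\{x,x-2,\dots\}$. Two paths cannot change order without meeting. Hence
\begin{gather}
\xi^A_n\cap[\min\xi^{A'}_n,\infty)=\xi^{A'}_n\qquad\text{if $A'=A\cap[y,\infty)$ and $\xi^{A'}_n\ne\emptyset$},\label{planar1}\\
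\xi^{A_x}_n=\xi_n^{x+2\Z}\cap(-\infty,r(\xi^{A_x}_n)].\label{planar2}
\end{gather}
Also, $\gamma_z(n)$ is the rightmost percolating site reached at time $n$ from the half-line ending at $z$. The path $\gamma_z$ is increasing in $\om$ and in the position of $z$. After passing through a site $z'$, it coincides with $\gamma_{z'}$.

We use three estimates of Durrett \cite[Sections 10--12]{D84}:
\begin{equation}\label{durrett}
\begin{gathered}
\P(r(\xi^{A_0}_n)\le cn)\le Ce^{-cn},\qquad \P(\text{no site of $A$ percolates})\le Ce^{-c|A|},\\
\P(\xi^{\{0\}}_n\ne\emptyset,\ o\text{ does not percolate})\le Ce^{-cn}.
\end{gathered}
\end{equation}
The first two are uniform over parameters in $[p_0,p_1]$ by monotonicity. The third is uniform because it follows from the first: when the cluster of $o$ dies, the right edge from $A_0$ lies to the left of the left edge from $-A_0$.

For $A$ infinite and bounded above, let $Y(A)$ be the distance from $r(A)$ to the rightmost site of $A$ that percolates at parameter $p_0$. A \emph{weight} is a function of the form
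\[
w(A)=C\,\E[(1+Y(A))^k].
\]
Like $C$, the symbol $w$ may change at each occurrence. A product of weights is bounded by a weight, and $w(A\cup A')\le w(A)+w(A')$. Let $\cA$ be the class of sets on which all weights are finite. It contains the half-lines $A_x$. We write $A\sim_dA'$ if the two sets have the same maximum $r$ and agree on $[r-d,\infty)$.

An adapted process $(U_n)$ is \emph{admissible} if, given $\F_n$, the set $U_{n+1}$ is reached from $U_n$ through a row of independent edges with parameters in $[p_0,p_1]$. The parameters may depend on the edge and on $\F_n$. We realize such a process with i.i.d.\ uniform variables on the edges, so that it dominates a percolation with parameter $p_0$. Then
\begin{equation}\label{crude}
|r(U_n)-r(U_0)|\le n+Y(U_0),\qquad Y(U_n)\le 2n+Y(U_0).
\end{equation}

\begin{lem}\label{lem:tail}
Let $U$ be admissible, with $U_0=A\in\cA$.
\begin{enumerate}
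\item[\rm(a)] $\E\,w(U_n)\le C+e^{-cn}w(A)$. If $A$ is a half-line, then $\P(Y(U_n)>j)\le Ce^{-cj}$.
\item[\rm(b)] If the parameter is constant, then with probability at least $1-Ce^{-cm}$ there is $j\le m/2$ such that the set reached from $(r(U_j),j)$ at time $m$ has diameter at least $cm$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Kuczek's restart argument. Given $m$, follow the $p_0$-cluster of $(r(U_m),m)$. If it dies at time $m'$, try again from $(r(U_{m'}),m')$. By \eqref{durrett}, the number of trials is geometric and the failed trials have exponential tails. So
\begin{equation}\label{restart}
\P\big(\text{no $(r(U_i),i)$ with $m\le i\le m+j$ percolates at parameter $p_0$}\big)\le Ce^{-cj}.
\end{equation}
If such a site percolates for some $i\in[n-j,n]$, then $Y(U_n)\le2j$. Together with \eqref{crude} this gives (a). For (b), combine \eqref{restart} with \eqref{planar1}, the first bound in \eqref{durrett} and its mirror image, and a union bound over $j$.
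\end{proof}

The processes $\xi^A$ under $\P_p$ admit a useful \emph{recentred coupling}. Drive all of them with the same sequence of i.i.d.\ rows, translating each row to the current maximum of the process concerned. By \eqref{planar1}, the cluster of $(r(\xi^A_j),j)$ contains the maximum for as long as it survives. Seen from its starting point, this cluster therefore does not depend on $A$. In particular, the first time $\kappa$ at which the maximum percolates is the same for all $A$. It has an exponential tail by \eqref{restart}, and after $\kappa$ all the maxima have the same increments.

\begin{lem}[Corrected right edge]\label{lem:H}
For $A\in\cA$ the limit
\[
H(A)=\lim_{n\to\infty}\E_p\big[r(\xi^A_n)-r(\xi^{A_0}_n)\big]
\]
exists. It is increasing in $A$, and $H(A+x)=H(A)+x$. Moreover:
\begin{enumerate}
\item[\rm(a)] $|H(A)-r(A)|\le w(A)$;
\item[\rm(b)] $\E_pH(\xi^A_1)=H(A)+\alpha$;
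\item[\rm(c)] $H(A\cup\{y\})\ge H(A)+2$ if $y\in\{r(A)+2,r(A)+4,\dots\}$;
\item[\rm(d)] $|H(A)-H(A')|\le w(A)w(A')(1+d)^{-4}$ if $A\sim_dA'$.
\end{enumerate}
\end{lem}

\begin{proof}
In the recentred coupling, $r(\xi^A_n)-r(\xi^{A'}_n)$ is constant for $n\ge\kappa$. By \eqref{crude}, it always differs from $r(A)-r(A')$ by at most $2\kappa+Y(A)+Y(A')$. This gives the existence of the limit, and it gives (a) for both $H$ and its $n$-th approximation $H_n$.

We have $\E_pH_n(\xi^A_1)=H_{n+1}(A)+\E_p[r(\xi^{A_0}_{n+1})-r(\xi^{A_0}_n)]$. By dominated convergence the last term has a limit. This limit must be $\alpha$, which proves (b).

Part (c) is Durrett's inequality. Since $A\subset A_{y-2}$ and $\xi_n$ commutes with unions,
\[
r(\xi_n^{A\cup\{y\}})-r(\xi^A_n)\ge r(\xi_n^{A_y})-r(\xi_n^{A_{y-2}}),
\]
and the right side has mean $2$.

For (d), suppose that a site of $A\cap[r(A)-d,\infty)$ percolates. By \eqref{planar1} and induction, the two maxima then agree at all times in the recentred coupling. The opposite event has probability at most $\P(Y(A)>d)\le w(A)(1+d)^{-8}$. Now apply the Cauchy--Schwarz inequality.
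\end{proof}

We regard $f_A=H(\xi^A_1)$ as a function of one row. For an edge $e$, let $\nabla_ef_A\ge0$ be the increase in $f_A$ when $e$ is changed from closed to open. It vanishes unless $e$ leaves $A$. Let $d_e$ be the distance from the starting point of $e$ to $r(A)$, and put
\[
I_e(A)=\E_p\nabla_ef_A,\qquad I(A)=\sum_eI_e(A),\qquad V(A)=\operatorname{Var}_pf_A .
\]

\begin{lem}[One step]\label{lem:step}
Let $\om,\om'$ be rows such that the pairs $(\om_e,\om'_e)$ are independent, with all parameters in $[p_0,p_1]$. Each moment of $f_A(\om)-H(A)$ is bounded by a weight $w(A)$, and the following hold.
\begin{enumerate}
\item[\rm(a)] If $A\sim_dA'$ and the rows agree on the edges leaving $[r(A)-d,\infty)$, then
\[
\|f_A(\om)-f_{A'}(\om')\|_2\le w(A)w(A')(1+d)^{-4}.
\]
Also, $\|\nabla_ef_A\|_2\le w(A)(1+d_e)^{-4}$.
\item[\rm(b)] If the parameters $q_e$ of $\om$ are within $\delta$ of $p$, then
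\[
\E f_A(\om)=H(A)+\alpha+\sum_e(q_e-p)I_e(A)+O(\delta^2w(A)).
\]
\item[\rm(c)] Suppose that all parameters are within $\delta$ of $p$ and that $\P(\om_e\ne\om'_e)\le\delta$. If either $|r(A)-r(A')|>d$ or $A\sim_dA'$, then
\[
\big|\operatorname{Cov}(f_A(\om),f_{A'}(\om'))-1_{\{r(A)=r(A')\}}V(A)\big|\le w(A)w(A')\big((1+d)^{-4}+\sqrt\delta\big).
\]
\item[\rm(d)] For $g\in\{I,V\}$ we have $g(A)\le w(A)$, and $|g(A)-g(A')|\le w(A)w(A')/(1+d)$ if $A\sim_dA'$.
\end{enumerate}
\end{lem}

\begin{proof}
The moment bound follows from \eqref{crude} and Lemmas \ref{lem:tail}(a) and \ref{lem:H}(a).

(a) The two new sets agree on $[r(A)-d+1,\infty)$. Outside an event of probability $w(A)(1+d)^{-16}$, their maximum is at least $r(A)-d/2$, and Lemma \ref{lem:H}(d) applies. H\"older's inequality gives the first bound. For the second, take $A'=A$ and let $\om'$ be $\om$ with the edge $e$ resampled.

(b) Change the parameters from $p$ to $q_e$ one at a time, from right to left. The expectations converge by (a). The edge $e$ contributes $(q_e-p)\E\nabla_ef_A$, computed with intermediate parameters. In the same way, $\E\nabla_ef_A-I_e(A)$ is a sum of terms $(q_{e'}-p)\E\nabla_{e'}\nabla_ef_A$. As the parameters stay away from $0$ and $1$,
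\[
\E|\nabla_{e'}\nabla_ef_A|\le C\min(\E\nabla_ef_A,\E\nabla_{e'}f_A)\le w(A)(1+d_e)^{-2}(1+d_{e'})^{-2},
\]
which is summable over $e$ and $e'$.

(c) If $r(A')<r(A)-d$, resample in $\om$ the edges leaving $(-\infty,r(A')]$. This makes $f_A(\om)$ independent of $f_{A'}(\om')$, and (a) bounds the error. Suppose next that $A\sim_dA'$. By (a) we may replace $A'$ by $A$. Changing one edge at a time gives $\|f_A(\om)-f_A(\om')\|_2\le\sqrt\delta\,w(A)$. The same bound compares $\om$ with a row of parameter $p$.

(d) This follows from (a). For $I$, use $|I_e(A)-I_e(A')|\le C\|f_A-f_{A'}\|_2$ when $d_e\le d$, and the decay of $I_e$ when $d_e>d$.
\end{proof}

\begin{lem}[Mean values]\label{lem:mean}
For $g\in\{I,V\}$ there is a number $\bar g$ with the following property. If $U$ is admissible, $U_0=A$, and all parameters are within $\delta$ of $p$, then
\begin{equation}\label{mean}
|\E g(U_m)-\bar g|\le\big(m^{-1}+C_m\delta^{1/4}\big)\,w(A).
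\end{equation}
Moreover, $\bar I=\alpha'(p)\ge2$ and $\bar V=\sigma^2$.
\end{lem}

\begin{proof}
The function $g$ is translation invariant. In the recentred coupling, Lemma \ref{lem:tail}(b) and \eqref{planar1} show that $\xi^A_m$ and $\xi^{A'}_m$, seen from their maxima, agree within distance $cm$ with probability at least $1-Ce^{-cm}$. Lemma \ref{lem:step}(d) then gives
\[
|\E_pg(\xi^A_m)-\E_pg(\xi^{A'}_m)|\le w(A)w(A')/m.
\]
Taking $A'=A_0$ and $A=\xi^{A_0}_j$ shows that $\E_pg(\xi^{A_0}_m)$ is a Cauchy sequence. This proves \eqref{mean} for $\delta=0$.

For $\delta>0$, build $U$ and the process $\xi^A$ with parameter $p$ from the same uniform variables. With probability at least $1-C_m\delta^{1/2}$, their first $m$ rows agree within distance $m+\delta^{-1/2}$ of $r(A)$. In that case $U_m$ and $\xi^A_m$ agree on $[r(A)-\delta^{-1/2},\infty)$. Now use \eqref{crude}, Lemma \ref{lem:step}(d) and Cauchy--Schwarz.

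Next, let $\xi_n=\xi^{A_0}_n$. For small $\delta$ of either sign, Lemma \ref{lem:step}(b) gives
\[
\E_{p+\delta}H(\xi_N)=N\alpha(p)+\delta\sum_{n<N}\E_{p+\delta}I(\xi_n)+O(N\delta^2).
\]
Divide by $N$, let $N\to\infty$, and apply \eqref{mean} from time $n-m$. We obtain
\[
\alpha(p+\delta)-\alpha(p)=\delta\big(\bar I+O(m^{-1}+C_m|\delta|^{1/4})\big)
\]
for every $m$. Hence $\alpha'(p)=\bar I$, and $\bar I\ge2$ by Lemma \ref{lem:H}(c).

Finally, under $\P_p$ the martingale $H(\xi_N)-\alpha N$ has variance $\sum_{n<N}\E_pV(\xi_n)=\bar VN+o(N)$. Its fourth moment is $O(N^2)$ by Burkholder's inequality. The central limit theorem for $\rho_o$ thus gives $\bar V=\sigma^2$.
\end{proof}

The next lemma says that two corrected edges fluctuate relative to each other whenever the true edges differ. For $\ell\ge4$, define $\psi_\ell$ by $\psi_\ell(0)=\psi_\ell'(0)=0$ and $\psi_\ell''=1_{[-\ell,\ell]}$. It is convex and $\ell$-Lipschitz.

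\begin{lem}\label{lem:convex}
With rows as in Lemma \ref{lem:step}, let $D=f_A(\om)-f_{A'}(\om')$. If $r(A)\ne r(A')$ and $\E|D|\le\ell/4$, then $\E\psi_\ell(D)\ge\psi_\ell(\E D)+c$.
\end{lem}

\begin{proof}
We may assume $r(A)>r(A')$. Let $e$ be the edge from $r(A)$ to $r(A)+1$, and condition on all other edges. Then $f_{A'}$ is fixed. By Lemma \ref{lem:H}(c), $D$ takes two values at distance at least $2$, each with probability bounded below. With probability at least $1/2$, the conditional mean of $D$ lies in $[-\ell/2,\ell/2]$. On this event, Jensen's inequality for $\psi_\ell$ holds with a margin of at least a constant.
\end{proof}

\begin{cor}\label{cor:coal}
For $A'\subset A$ in $\cA$ and $n\ge1$,
\begin{equation}\label{coal}
\sum_{m<n}\P_p\big(r(\xi^A_m)\ne r(\xi^{A'}_m)\big)\le C\sqrt n\,\big(H(A)-H(A')\big).
\end{equation}
In particular, $\P_p(r(\xi^{A_x}_n)\ne r(\xi^{A_y}_n))\le C|x-y|/\sqrt n$.
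\end{cor}

\begin{proof}
The process $D_m=H(\xi^A_m)-H(\xi^{A'}_m)$ is a nonnegative martingale. With $\ell=4\sqrt n$, Lemma \ref{lem:convex} gives
\[
c\sum_{m<n}\P_p\big(r(\xi^A_m)\ne r(\xi^{A'}_m),\,D_m\le\sqrt n\big)\le\E_p\psi_\ell(D_n)\le\ell D_0 .
\]
Since $\P_p(D_m>\sqrt n)\le D_0/\sqrt n$, we get \eqref{coal}. For half-lines, \eqref{planar2} shows that the two sets are equal once their maxima are, so the summands decrease in $m$.
\end{proof}

\section{Invariance principle for finitely many paths}\label{sec:paths}

We return to the coloured model, with $\beta=\alpha'(p)\lambda/\sigma$. Fix labels $B_1,\dots,B_k$ and sites $z^\eps_a$ with $S_\eps z^\eps_a\to z_a\in\R^2$. Let $\rho^a$ and $\gamma^a$ be the paths from $z_a^\eps$ in $\om^{B_a}$. Let $\xi^a_n$ be the set reached at time $n$ from the corresponding half-line.

\begin{teo}\label{thm:paths}
The family $(S_\eps\rho^a,S_\eps\gamma^a)_{a\le k}$ is tight in $\Pi^{2k}$. Every limit point has the form $(X_a,X_a)_{a\le k}$, where the $X_a$ are $\beta$-sticky and start from the points $z_a$.
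\end{teo}

\subsection{Outline of the proof}

Fix a time horizon $T$. From now on constants may depend on $T$, $\lambda$ and the starting points. Sums over $n$ run over the times $n\le T\eps^{-2}$ at which the paths involved have started. We call a sequence $R_n$ \emph{negligible} if $\eps^2\sum_n\E|R_n|\to0$, and a sequence of events \emph{rare} if its indicators are negligible. By Lemma \ref{lem:tail}(a), the weights of the $\xi^a_n$ and of their unions have bounded moments. So such weights are negligible when restricted to rare events.

By Lemma \ref{lem:step}, $H(\xi^a_n)-\alpha n$ is the sum of a martingale with $L^4$-bounded increments and a drift that is at most $\eps w(\xi^a_n)$ per step. Burkholder's inequality gives
\begin{equation}\label{fourth}
\|H(\xi^a_{n+j})-H(\xi^a_n)-\alpha j\|_4\le C(\sqrt j+\eps j).
\end{equation}
The differences $H(\xi^a_n)-\rho^a(n)$ and $\rho^a(n)-\gamma^a(n)$ have bounded moments of all orders. Their maxima over $n$ are therefore $o(\eps^{-1})$ in probability. This proves tightness, and shows that $\rho^a$, $\gamma^a$ and $H(\xi^a)$ have the same scaling limit. We pass to a subsequence along which the paths converge in law to $X=(X_a)$.

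For nonempty $G\subset\{1,\dots,k\}$, put $U_n=\bigcup_{a\in G}\xi^a_n$. If $e$ leaves a site $x\in U_n$, let $B_n(e)$ be the union of the $B_a$ over those $a\in G$ with $x\in\xi^a_n$. The edge $e$ contributes to $U_{n+1}$ exactly when it is open in $\om^{B_n(e)}$. Thus $U$ is admissible, and Lemma \ref{lem:step}(b) gives
\begin{equation}\label{drift}
\E[H(U_{n+1})\mid\F_n]-H(U_n)-\alpha=\eps\sum_e\lambda(B_n(e))\,I_e(U_n)+o(\eps)\,w(U_n).
\end{equation}

Three propositions allow us to average this formula. Write $\rho(n)=(\rho^a(n))_{a}$. The \emph{order pattern} of $x\in\R^k$ is the array of signs of the $x_a-x_{a'}$, with ties recorded as $0$.

\begin{prop}\label{prop:occ}
For all $a,a'$ and $\eta>0$,
\[
\limsup_{\eps\to0}\ \eps^2\sum_n\P\big(0<|\rho^a(n)-\rho^{a'}(n)|\le\eta/\eps\big)\le C\eta .
\]
\end{prop}

\begin{prop}\label{prop:align}
Fix $m$ and $d$. The event that the order pattern of $\rho$ changes during $[n-m,n]$ is rare. So is the complement of
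\[
E^d_n=\big\{\text{for all $a,a'$, either $|\rho^a(n)-\rho^{a'}(n)|>d$ or $\xi^a_n\sim_d\xi^{a'}_n$}\big\}.
\]
\end{prop}

\begin{prop}\label{prop:avg}
Let $\Lambda$ be a function of the order pattern, and let $g\in\{I,V\}$. Jointly with the convergence of the paths, and for any finite number of such choices,
\[
\eps^2\sum_{t_1\le\eps^2n<t_2}g(U_n)\Lambda(\rho(n))\Longrightarrow\bar g\int_{t_1}^{t_2}\Lambda(X(t))\,dt .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
On $E^d_n$ we have $B_n(e)=B_G(\rho(n))$ for every edge $e$ leaving $U_n$ with $d_e\le d$. The other edges contribute at most $w(U_n)/d$ to the sum in \eqref{drift}. As $d$ is arbitrary, this sum equals $\lambda(B_G(\rho(n)))\,I(U_n)$ up to a negligible term. By Proposition \ref{prop:avg} and Lemma \ref{lem:mean}, the compensator of $\frac\eps\sigma(H(U_n)-\alpha n)$ converges to $\int\beta(B_G(X))\,dt$. The process itself converges to $\max_{a\in G}X_a$. The moment bounds give uniform integrability, so \eqref{mp} holds in the limit.

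Likewise, Lemma \ref{lem:step}(c) and Proposition \ref{prop:align} show that
\[
\operatorname{Cov}\big(H(\xi^a_{n+1}),H(\xi^{a'}_{n+1})\mid\F_n\big)-1_{\{\rho^a(n)=\rho^{a'}(n)\}}V(\xi^a_n)
\]
is negligible. The predictable covariation of the rescaled martingale parts thus converges to $\int1_{\{X_a=X_{a'}\}}dt$. These martingales are bounded in $L^4$, so the limit is $\langle X_a,X_{a'}\rangle$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:occ}}

Let $D_n=H(\xi^a_n)-H(\xi^{a'}_n)$, $w_n=w(\xi^a_n)+w(\xi^{a'}_n)$ and $\ell=8\eta/\eps$. On the event in the statement, $\E[|D_{n+1}|\mid\F_n]\le\eta/\eps+w_n$. This is at most $\ell/4$ unless $w_n>\eta/\eps$, which is rare. Also $|\E[D_{n+1}\mid\F_n]-D_n|\le\eps w_n$. By Lemma \ref{lem:convex},
\[
\E\psi_\ell(D_{n+1})-\E\psi_\ell(D_n)\ge c\,\P\big(0<|\rho^a(n)-\rho^{a'}(n)|\le\eta/\eps,\ w_n\le\eta/\eps\big)-C\ell\eps .
\]
Sum over $n$. The left side telescopes, and its sum is at most $C\ell/\eps$ by \eqref{fourth}. The probabilities therefore sum to at most $C\eta\eps^{-2}$. \qed

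\subsection{Proof of Proposition \ref{prop:align}}

Fix $K$, and suppose that the sign of $\rho^a-\rho^{a'}$ changes in one step. Then either $0<|\rho^a-\rho^{a'}|\le K$ just before or just after the step, or one of the two paths jumps by at least $K/2$. The first event is rare by Proposition \ref{prop:occ}. The second has probability at most $C/K$. Since $K$ is arbitrary, the first assertion follows.

The event $0<|\rho^a(n)-\rho^{a'}(n)|\le d$ is rare as well. It remains to consider $\rho^a(n)=\rho^{a'}(n)$, and we may then assume that the two paths agree throughout $[n-m,n]$. Take $m$ large. By Lemma \ref{lem:tail}(b), outside an event of probability $Ce^{-cm}$ there is $j\in[n-m,n]$ such that the set reached from $(\rho^a(j),j)$ at time $n$ in $\om^{B_a}$ has diameter greater than $d$. Outside a further event of probability $O(\eps m^3)$, the forward cones of these sites contain no coloured edge before time $n$. The same set is then reached in $\om^{B_{a'}}$, and \eqref{planar1} gives $\xi^a_n\sim_d\xi^{a'}_n$. Let $\eps\to0$ and then $m\to\infty$. \qed

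\subsection{Proof of Proposition \ref{prop:avg}}

Put $R_n=(g(U_n)-\bar g)\Lambda(\rho(n-m))$. Condition on $\F_{n-m}$ and apply \eqref{mean}. For $j\le n-m$ this gives $|\E R_jR_n|\le C/m+C_m\eps^{1/4}$. Hence $\limsup_\eps\|\eps^2\sum_nR_n\|_2\le C/\sqrt m$. By Proposition \ref{prop:align}, replacing $\rho(n-m)$ by $\rho(n)$ makes a negligible difference. Letting $m\to\infty$, we see that $g(U_n)$ may be replaced by $\bar g$.

The function $\Lambda$ is continuous on the closed set of those $x$ for which no $|x_a-x_{a'}|$ lies in $(0,\eta)$. Extend it from this set to a continuous function $\Lambda_\eta$ on $\R^k$ with the same bound. The time integral of $\Lambda_\eta$ along the rescaled paths converges in law. The error made by using $\Lambda_\eta$ is at most $C\eta+o(1)$ in mean before the limit, by Proposition \ref{prop:occ}. After the limit, it tends to $0$ with $\eta$ by dominated convergence. \qed

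\section{Convergence to the sticky family of Brownian webs}\label{sec:webs}

We state the equicontinuity estimate in the form that will also be needed for the dynamics. Let $\om^-\le\om^+$ be the two configurations of a model with one colour. Let $\Gamma^*_\eps$ be the union of the sets $S_\eps\Gamma(\om)$ over all $\om$ with $\om^-\le\om\le\om^+$.

\begin{lem}\label{lem:equi}
For $M,\eta>0$ there are $M',h>0$ such that, for small $\eps$, the following hold with probability at least $1-\eta$.
\begin{enumerate}
\item[\rm(a)] A path of $\Gamma^*_\eps$ that visits $[-M,M]^2$ lies in $[-M',M']$ at all times of $[-M,M]$ at which it is defined.
\item[\rm(b)] A path of $\Gamma^*_\eps$ through a point $(x,t)\in[-M,M]^2$ stays within $\eta$ of $x$ during $[t,t+h]$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\gamma_z(\om^-)\le\gamma_z(\om)\le\gamma_z(\om^+)$, and the outer paths converge to drifted Brownian motions by Theorem \ref{thm:paths}. The paths of one configuration do not cross, so the $\gamma_z(\om)$ act as barriers. For (a), use the barriers from the rescaled points $(\pm(M+M')/2,-M)$, with $M'$ large.

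For (b), use barriers from the points of $\frac\eta4\Z\times h\Z$ near $[-M,M]^2$. Suppose that each stays within $\eta/4$ of its starting position for time $2h$. Then a path through $(x,t)$ is trapped between two barriers started at the last grid time before $t$, at distances between $\eta/2$ and $3\eta/4$ from $x$. There are $O(1/h)$ grid points, and each fails with limiting probability $O(h^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:equi}(b) is the tightness criterion of \cite[Proposition B.1]{FINR04}. Choose a subsequence along which the sets $S_\eps\Gamma(\om^B)$ converge, jointly with the paths from a countable set of deterministic points containing $\Q^2$. By Skorohod's representation we may assume that the convergence is almost sure. Call the limits $\X^B$ and $X^B_z$.

The paths $X^B_z$ are $\beta$-sticky by Theorem \ref{thm:paths}. They have the independence property in Theorem \ref{thm:char}(ii), because $\rho_z(n)$ depends only on the rows between the starting time and $n$. For a fixed $B$, \eqref{mp} shows that $|X^B_z-X^B_{z'}|$ is a nonnegative martingale, so it is absorbed at $0$. These paths are thus coalescing Brownian motions. Their closure $\W^B$ is a Brownian web with drift $\beta(B)$, and $\W^B\subset\X^B$. By the uniqueness proved in the Appendix, it remains to show that $\X^B\subset\W^B$.

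Fix $M>0$, a rational $\delta>0$ and rationals $t_1<t_2<t_3$. Let $n_i=\lfloor t_i\eps^{-2}\rfloor$. Let $y_j$ be a site at time $n_2$ with rescaled position $j\delta+O(\eps)$. Call $j$ \emph{occupied} if $\rho_z(n_2)$ has rescaled position in $[j\delta,(j+1)\delta)$ for some site $z$ at time $n_1$ with rescaled position in $[-M,M]$. Call $j$ \emph{bad} if $\rho_{y_{j-1}}(n_3)\ne\rho_{y_{j+2}}(n_3)$.

We apply Corollary \ref{cor:coal} at the parameter of $\om^B$. Summing over neighbouring sites $z$ shows that the expected number of occupied indices is bounded, uniformly in $\delta$ and $\eps$. Also, each index is bad with probability at most $C\delta+o(1)$. The two properties depend on disjoint sets of rows. So, with probability at least $1-C\delta-o(1)$, no occupied index is bad.

By Lemma \ref{lem:tail}(a), $\rho_z(n_2)-\gamma_z(n_2)=o(\eps^{-1})$ simultaneously for all these $z$, with probability tending to $1$. A path of $\Gamma(\om^B)$ through such a site $z$ then passes between $y_{j-1}$ and $y_{j+2}$ for some $j$ that is not bad. By \eqref{planar2}, the paths $\gamma_{y_{j-1}}$ and $\gamma_{y_{j+2}}$ agree from time $n_3$ on, so our path agrees with them.

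Now let $\eps\to0$, $\delta\to0$ and $M\to\infty$. Almost surely, every $\pi\in\X^B$ that starts before $t_1$ and is finite at $t_1$ agrees after $t_3$ with a path of $\W^B$ started at time $t_2$. By Lemma \ref{lem:equi}(a), a path of $\X^B$ is either finite at all finite times of its domain or trivial. The trivial paths are those identically equal to $\pm\infty$ or starting at time $+\infty$, and they belong to $\W^B$. For any other $\pi$, let $t_1,t_2,t_3$ decrease to its starting time. The equicontinuity of $\X^B$ shows that $\pi$ is a limit of paths of $\W^B$.
\end{proof}

\section{Convergence to the dynamical Brownian web}\label{sec:dyn}

\subsection{Finite-dimensional distributions}\label{sec:fdd}

The configurations $\om_{s_1},\dots,\om_{s_k}$ form a coupling of the type covered by Theorem \ref{thm:main}. Hence the finite-dimensional distributions of $\X^\eps$ converge. We now identify the limit when $\nu_+=p$ and $\nu_-=1-p$.

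The pair $(\om_0,\om_s)$ is $(\om^{\{1\}},\om^{\{2\}})$ in a model with two colours and $\lambda_1=\lambda_2=-\lambda_0=p(1-p)s$. The limiting webs have no drift, and $\beta(\{1,2\})=c(p)s$. By \eqref{mp}, for a path $X$ of one web and a path $X'$ of the other,
\[
|X-X'|-2c(p)s\int1_{\{X=X'\}}\,dt
\]
is a martingale. Tanaka's formula gives \eqref{theta}, so the webs are $c(p)s$-coupled.

To pass to several times we use a Hilbert space argument, similar in spirit to \cite[Proposition 10]{HW09}. Let $\mu$ be the law of the Brownian web, and let $T_s$ be the transition operator of $(\W_{c(p)s})$ on $L^2(\mu)$. It is self-adjoint, and $T_s^2=T_{2s}$ by the composition rule. For bounded continuous $f,g$ on $\cH$, reversibility and the Markov property of $(\om_s)$ give
\begin{align*}
\E\Big[\big(\E[f(\X^\eps_s)\mid\om_0]-g(\X^\eps_0)\big)^2\Big]
&=\E[f(\X^\eps_0)f(\X^\eps_{2s})]-2\E[g(\X^\eps_0)f(\X^\eps_s)]+\E[g(\X^\eps_0)^2]\\
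&\longrightarrow\|T_sf-g\|_{L^2(\mu)}^2 .
\end{align*}
Consider $\E\prod_{j\le k}f_j(\X^\eps_{s_j})$, where $s_1<\dots<s_k$ and the $f_j$ are bounded and continuous. Choose a bounded continuous $g$ close to $T_{s_k-s_{k-1}}f_k$ in $L^2(\mu)$. Conditioning at time $s_{k-1}$, we may replace $f_k(\X^\eps_{s_k})$ by $g(\X^\eps_{s_{k-1}})$, with an arbitrarily small limiting error. Induction on $k$ shows that the expectation converges to $\E\prod_jf_j(\W_{c(p)s_j})$.

\subsection{Pivotal edges}

An edge is \emph{pivotal} for a function of the configuration if switching that edge changes the value of the function.

\begin{prop}\label{prop:piv}
Fix $M$. Let $J$ be an interval of even integers of length at most $M\sqrt N$. Let $Z$ be the number of pivotal edges for the vector $(\rho_{(x,0)}(N))_{x\in J}$. Then
\[
\lim_{K\to\infty}\ \limsup_{N\to\infty}\ \sup_{p\in[p_0,p_1]}\E_p\big[Z/\sqrt N;\ Z>K\sqrt N\big]=0 .
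\]
\end{prop}

\begin{proof}
All estimates below are uniform in $p$. Write $\xi^x_n=\xi^{A_x}_n$ and $\rho^x_n=r(\xi^x_n)$. Let $\zeta_n$ be the number of distinct values of $\rho^x_n$ for $x\in J$. By \eqref{planar2}, it is also the number of distinct sets $\xi^x_n$, so it is nonincreasing in $n$. Let $\cP^x_{k,m}$ be the set of edges in row $k$ that are pivotal for $\rho^x_m$. Put $Z_{k,m}=|\bigcup_{x\in J}\cP^x_{k,m}|$, so that $Z=\sum_{k<N}Z_{k,N}$. Finally, let $L=\lfloor N^{1/5}\rfloor$ and $k^-=\max(k-L,0)$.

\smallskip
\emph{Step 1: the number of distinct paths.} We claim that
\begin{equation}\label{zeta}
\|\zeta_n\|_2\le C\sqrt{N/(n+1)},\qquad 0\le n\le N .
\end{equation}
Let $2m\le N$, and apply \eqref{coal} from time $m$ to each pair of neighbours in $J$. Their maxima can differ at time $2m$ only if they differ at all earlier times. The bounds telescope, giving
\[
\E[\zeta_{2m}\mid\F_m]\le1+Cm^{-1/2}\big(H(\xi^{\max J}_m)-H(\xi^{\min J}_m)\big).
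\]
The right side has $L^2$ norm at most $C\sqrt{N/m}$. Hence $\E\zeta_{2m}^2\le\E\zeta_m\zeta_{2m}\le C\sqrt{N/m}\,\|\zeta_m\|_2$. The numbers $u_m=\sqrt{m/N}\,\|\zeta_m\|_2$ therefore satisfy $u_{2m}^2\le Cu_m$ and $u_1\le C$. They are bounded along powers of $2$, and \eqref{zeta} follows by monotonicity.

\smallskip
\emph{Step 2: a good event.} Suppose that $\xi^x_k$ contains a percolating site to the right of the starting point of an edge $e$ in row $k$. A path through $e$ ending at $\rho^x_m$ must meet the infinite path from that site, and so it can be rerouted to avoid $e$. Thus $\cP^x_{k,m}$ contains only edges leaving $[\rho^x_k-Y(\xi^x_k),\rho^x_k]$.

Let $\mathcal G$ be the event that both of the following hold:
\begin{itemize}
\item $Y(\xi^x_k)\le L$ for all $x\in J$ and $k\le N$;
\item no edge in a row $k\le N$ and within distance $3N$ of $J$ is pivotal for $\xi^{2\Z}_{k+L}$.
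\end{itemize}
If an edge violates the second condition, then closing it leaves some site at time $k+L$ with a finite backward cluster of duration at least $L-1$. Lemma \ref{lem:tail}(a) and the time-reversed form of \eqref{durrett} give $\P(\mathcal G^c)\le Ce^{-cL}$.

On $\mathcal G$, every edge of $\cP^x_{k,m}$ with $m\le N$ lies within distance $3N$ of $J$. If $m\ge k+L$ and switching such an edge of row $k$ leaves $\rho^x_m$ unchanged, then by \eqref{planar2} it leaves $\xi^x_m$ unchanged, and hence all later values of $\rho^x$. So on $\mathcal G$,
\begin{equation}\label{good}
Z_{k,m}\le3L\zeta_k,\qquad Z_{k,m'}\le Z_{k,m}\quad\text{for }k+L\le m\le m'\le N .
\end{equation}
All our variables have moments that are polynomial in $N$. The event $\mathcal G^c$ thus contributes $O(e^{-cL})$ to the expectations below, and we omit errors of this size.

\smallskip
\emph{Step 3: one row.} Let $k+2L\le m\le N$. Let $\Phi\ge0$ be $\F_{k^-}$-measurable, with moments polynomial in $N$. We claim that
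\begin{equation}\label{row}
\E[\Phi Z_{k,m}]\le C(m-k)^{-1/2}\,\E[\Phi\,\zeta_{k^-}].
\end{equation}
For an edge $e$ in row $k$, apply \eqref{coal} to the two versions of $\xi^x_{k+1}$ with $e$ open and with $e$ closed. Summing over $e$ gives
\[
\sum_{j=k+1}^m\E\big[|\cP^x_{k,j}|\ \big|\ \F_k\big]\le C\sqrt{m-k}\;I(\xi^x_k).
\]
By Lemma \ref{lem:tail}(a), $\E[I(\xi^x_k)\mid\F_{k^-}]\le C+e^{-cL}w(\xi^x_{k^-})$. In the union defining $Z_{k,j}$ it suffices to keep one $x$ for each of the $\zeta_{k^-}$ distinct sets $\xi^x_{k^-}$, and this choice can be made $\F_{k^-}$-measurable. Lastly, on $\mathcal G$, \eqref{good} bounds $Z_{k,m}$ by the average of the $Z_{k,j}$ over $k+L\le j\le m$. Together these facts give \eqref{row}.

\smallskip
\emph{Step 4: summation.} Fix $\delta\in(0,1/2)$. By \eqref{zeta} and \eqref{row}, the rows $k\le\delta N$ contribute at most $C(L+\sqrt{\delta N})$ to $\E Z$. By \eqref{zeta} and \eqref{good}, the rows $k>N-2L$ contribute at most $CL^2$. Let $Z^*$ be the contribution to $Z$ of the remaining rows.

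Take two of these rows, $j\le k$. Note that $\E\zeta_{j^-}^2\le C_\delta$. If $k-j\ge3L$, we use \eqref{good}, and then \eqref{row} twice:
\[
\E[Z_{j,N}Z_{k,N}]\le\E[Z_{j,k-L}Z_{k,N}]\le\frac{C\,\E[Z_{j,k-L}\,\zeta_{j^-}]}{\sqrt{N-k}}\le\frac{C_\delta}{\sqrt{(N-k)(k-j)}} .
\]
If $k-j<3L$, we bound $Z_{k,N}$ by $3L\zeta_{j^-}$ and get $\E[Z_{j,N}Z_{k,N}]\le C_\delta L/\sqrt{N-j}$. Summing over $j$ and $k$ gives $\E(Z^*)^2\le C_\delta(N+L^2\sqrt N)\le C_\delta N$.

Thus $Z/\sqrt N$ is the sum of a variable bounded in $L^2$ and a nonnegative variable of mean at most $C\sqrt\delta+o(1)$. Since $\delta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dyn}}

Let $\om^-$ and $\om^+$ be the minimum and the maximum of $\om_s$ over $s\le s_0+1$. Lemma \ref{lem:equi} applies to this pair. For small $\eps$, all the configurations involved have parameters in $[p_0,p_1]$.

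\smallskip
\emph{Step 1: estimates that hold at all dynamical times.} The event that the cluster of a given site dies after exactly $m$ steps depends on $O(m^2)$ edges. By \eqref{durrett}, its probability is at most $Ce^{-cm}$, and switching one edge changes this bound only by a constant factor. Counting entrances into the event, we see that it occurs for some $s\le s_0+1$ with probability at most $Cm^2e^{-cm}$.

This has two consequences. First, for fixed $\eps$, the Borel--Cantelli lemma shows that the percolation of a given site is decided by finitely many edges, simultaneously for all $s\le s_0+1$. By comparison with $\om^-$, the same holds for each $\gamma_z(n)$ and $\rho_z(n)$. These are therefore right-continuous step functions of $s$. Paths have slopes $\pm1$, and $\om^-$ has percolating sites arbitrarily far out on both sides at every time. So the values of $\gamma_z(n)$ in a large box determine $\X^\eps_s$ up to a small error, uniformly in $s$. Hence $\X^\eps$ is c\`adl\`ag.

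Second, let $\ell=\lfloor\eps^{-1/2}\rfloor$ and consider any box of side $O(\eps^{-2})$. With probability tending to $1$, every site of the box that survives $\ell$ steps in some $\om_s$ percolates in that $\om_s$. Also, by \eqref{durrett}, every horizontal interval of length $\ell$ in the box contains a percolating site of $\om^-$. Applying this to a suitably enlarged box, we obtain
\begin{equation}\label{close}
0\le\rho_z(n)-\gamma_z(n)\le3\ell\qquad\text{for all $s\le s_0+1$ and all $z,n$ in the box}.
\end{equation}
Indeed, if $n$ is at least $\ell$ steps after $z$, the path to $\rho_z(n)$ passes through a percolating site at time $n-\ell$. Otherwise we use that $\gamma_z$ starts within distance $\ell$ of $z$.

\smallskip
\emph{Step 2: a finite description of the web.} Fix $\eta>0$, and take $M$ such that $1/M\le\eta$ and $1-\tanh M\le\eta$. Take $M'\ge M$ from Lemma \ref{lem:equi}(a). Then take $h\le\eta$ from Lemma \ref{lem:equi}(b), applied to the box $[-M'-1,M'+1]^2$. Divide the integer times of $[-M\eps^{-2},M\eps^{-2}]$ by a grid $n_0<\dots<n_m$, including both ends, with spacings between $h\eps^{-2}/4$ and $h\eps^{-2}$. Let $R(\om)$ be the vector of all values $\rho_z(n_j)$, where $z$ is a site at a time $n_i<n_j$ with rescaled position in $[-M',M']$.

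We claim that, for small $\eps$ and with probability at least $1-3\eta$,
\begin{equation}\label{describe}
R(\om_s)=R(\om_{s'})\quad\text{implies}\quad d_{\cH}(\X^\eps_s,\X^\eps_{s'})\le C\eta\qquad\text{for all }s,s'\le s_0+1,
\end{equation}
where $C$ is an absolute constant. Work on the events of Lemma \ref{lem:equi} and \eqref{close}, and let $\pi$ be a rescaled path of $\Gamma(\om_s)$. If $\pi$ avoids $[-M,M]^2$, it is within $C\eta$ of a path of $\X^\eps_{s'}$ that starts at the same time, far away on the same side. Otherwise, let $z$ be the site of $\pi$ at the first grid time at which it is defined, and put $\pi'=S_\eps\gamma_z(\om_{s'})$. By \eqref{close}, $\pi$ and $\pi'$ differ by $o(1)$ at this grid time and at all later ones. Lemma \ref{lem:equi}(b) controls the remaining times in $[-M,M]$, and the choice of $M$ controls the times outside. This proves \eqref{describe}.

\smallskip
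\emph{Step 3: the jumps of $R$ are separated.} Put $\tau_0=0$, and let $\tau_1<\tau_2<\dots$ be the jump times of $R(\om_s)$. Let $G_s$ be $\eps\max(\nu_+,\nu_-)$ times the number of edges pivotal for $R$ in $\om_s$. The jump intensity is at most $G_s$. Proposition \ref{prop:piv}, applied to each of the boundedly many pairs $n_i<n_j$, gives
\[
\lim_{K\to\infty}\limsup_{\eps\to0}\sup_{s\le s_0+1}\E[G_s;G_s>K]=0 .
\]
In particular, the expected number of jumps is bounded, and there is $j_0$ such that $\P(\tau_{j_0}\le s_0)\le\eta$ for small $\eps$. For $\delta\le1$, optional stopping gives
\[
\P(\tau_j\le s_0,\ \tau_{j+1}\le\tau_j+\delta)\le\E\Big[1_{\{\tau_j\le s_0\}}\int_{\tau_j}^{\tau_j+\delta}G_s\,ds\Big]\le K\delta+\int_0^{s_0+1}\E[G_s;G_s>K]\,ds .
\]
Choose $K$ large and then $\delta$ small, so that the right side is at most $\eta/j_0$ for small $\eps$.

With probability at least $1-5\eta$, the times $\tau_j$ now cut $[0,s_0]$ into intervals of length greater than $\delta$, the last of which may extend beyond $s_0$. On each of them, $\X^\eps$ oscillates by at most $C\eta$. This is the condition on the Skorohod modulus in \cite[Corollary 3.7.4]{EK86}. The other condition there is tightness at fixed times, which we have already proved. So $\X^\eps$ is tight.

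Finally, $R$ jumps in a given interval of length $\delta$ with probability $O(\delta)$. By \eqref{describe}, limit points have no fixed times of discontinuity. Their finite-dimensional distributions are therefore those found in Section \ref{sec:fdd}, and the theorem follows. \qed

\appendix
\section{Uniqueness of the sticky family of Brownian webs}

We prove the uniqueness in Theorem \ref{thm:char}. Write $\theta(B)=\beta(B)-b$, and fix labels $B_1,\dots,B_k$. Let $P_{t,t'}(x,\cdot)$ be the law at time $t'$ of the paths of the webs $\W^{B_a}$ started from the points $(x_a,t)$. By property (ii) and the flow property of the Brownian web, these are the transition kernels of any $k$ paths with these labels. Each web is the closure of its paths from $\Q^2$. It is thus enough to show that $\beta$ determines the kernels.

Let $Q_h$ be the semigroup of $k$ coalescing Brownian motions with drift $b$.

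\begin{lem}\label{lem:short}
Let $P,P'$ be the kernels of two families satisfying {\rm(i)--(iii)} with the same $\beta$. For bounded Lipschitz $u$ and $h\le1$,
\[
|(P_{t,t+h}-Q_h)u(x)|\le Ch\Lip(u),\qquad|(P_{t,t+h}-P'_{t,t+h})u(x)|\le h\,\chi_h(x)\Lip(u),
\]
where $\chi_h\le C$ and $\chi_h(x)\to0$ as $h\to0$ for every $x$.
\end{lem}

\begin{proof}
We may take $t=0$. Let $\pi^B_y$ be the path of $\W^B$ from $(y,0)$, and put $\Delta^B_y=\pi^B_y-\pi^\emptyset_y$. If $B\subset B'$, then by \eqref{mp} the process $(\pi^B_y-\pi^{B'}_y)^+$ is a nonnegative supermartingale started at $0$. So $\Delta^B_y$ is nonnegative and increasing in $B$. Since $\E\Delta^B_y(h)=\theta(B)h$, the first bound follows.

\smallskip
\emph{Step 1: an ordered pair.} Here we use the time change of \cite{SS08} and \cite[Section 3.2]{SS19}. Let $\Delta=\Delta^B_y$, $\theta=\theta(B)$ and $A(t)=\int_0^t1_{\{\Delta>0\}}ds$. The martingales $\Delta-\theta t$ and $\pi^B_y+\pi^\emptyset_y-(2b+\theta)t$ are orthogonal, with brackets $2A(t)$ and $4t-2A(t)$. By Knight's theorem \cite[Theorem V.1.9]{RY99}, they are time changes of independent Brownian motions $\mathsf B$ and $\mathsf B'$.

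If $\theta=0$, then $\Delta\equiv0$. If $\theta>0$, then $A$ is strictly increasing, since otherwise $\Delta$ would both vanish and grow at rate $\theta$ on some interval. Moreover,
\[
\Delta(A^{-1}(v))=\mathsf B(2v)+\theta v+\theta\,(A^{-1}(v)-v).
\]
The last term is nondecreasing, and it grows only when the left side is zero. Skorohod's reflection lemma determines it from $\mathsf B$. So the pair $(\pi^\emptyset_y,\pi^B_y)$ is a fixed function of $(\mathsf B,\mathsf B')$. This argument is pathwise and also applies up to a stopping time.

The gap $\Delta(h')$ dominates the gap of the pair started from $\pi^\emptyset_y$ at time $h'-h$, and the latter has the law of $\Delta(h)$. Thus $\P(\Delta(h)>0)$ is nondecreasing in $h$. Also, $\E\Delta(h)^2\le(\E\Delta(h))^{1/2}(\E\Delta(h)^3)^{1/2}\le Ch^{5/4}$. Therefore
\begin{equation}\label{apart}
\P(\Delta(h)>0)\le\frac{\E A(2h)}h=\frac{\operatorname{Var}\Delta(2h)}{2h}\le Ch^{1/4}.
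\end{equation}

\emph{Step 2: to first order, only one splitting occurs.} Write $\Delta^i_y=\Delta^{\{i\}}_y(h)$. The process $\max_{i\in B}\pi^{\{i\}}_y$ has bounded drift, equal to $\beta(B)$ whenever $\Delta^{\cC}_y=0$. By \eqref{apart},
\[
\E\max_{i\in B}\Delta^i_y=\theta(B)h+O(h^{5/4}).
\]
For $B=\{i,i'\}$ this gives $\E\min(\Delta^i_y,\Delta^{i'}_y)=O(h^{5/4})$. For general $B$, both $\Delta^B_y(h)$ and $\sum_{i\in B}\Delta^i_y$ dominate the maximum and have mean $\theta(B)h$. Hence
\begin{equation}\label{additive}
\E\Big|\Delta^B_y(h)-\sum_{i\in B}\Delta^i_y\Big|=O(h^{5/4}).
\end{equation}
If $y\ne y'$, the paths from $y$ meet those from $y'$ before time $h$ with probability $O(h^2)$. It\^o's formula then gives $\E\Delta^i_y\Delta^{i'}_{y'}=O(h^2)$. By Cauchy--Schwarz and \eqref{apart}, $\E\min(\Delta^i_y,\Delta^{i'}_{y'})=O(h^{9/8})$, with a constant depending on $|y-y'|$.

\smallskip
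\emph{Step 3: expansion.} Let $\pi=(\pi^\emptyset_{x_a}(h))_{a\le k}$. For each distinct value $y$ among the $x_a$ and each colour $i$, let $v_{y,i}\in\R^k$ be the indicator vector of $\{a:x_a=y,\ i\in B_a\}$. For arbitrary vectors $v_j$,
\[
\Big|u\Big(\pi+\sum_jv_j\Big)-u(\pi)-\sum_j\big(u(\pi+v_j)-u(\pi)\big)\Big|\le2\Lip(u)\sum_{j\ne j'}\min(|v_j|,|v_{j'}|),
\]
as one sees by keeping only the longest vector in both sums. Together with \eqref{additive} and the rest of Step 2, this gives
\[
(P_{0,h}-Q_h)u(x)=\sum_{y,i}\E\big[u(\pi+\Delta^i_yv_{y,i})-u(\pi)\big]+o(h)\Lip(u).
\]
The term indexed by $(y,i)$ involves only $\pi^{\{i\}}_y$ and the paths $\pi^\emptyset_{y'}$. Stop them when one has moved by a third of the smallest gap between distinct coordinates of $x$. Until then, paths from different points have zero covariation. By Knight's theorem and Step 1, the law of the stopped paths is determined by $\beta$. The stopping changes the term by $o(h)\Lip(u)$. All the errors depend only on $h$, $x$, $\beta$ and the labels, so the second bound follows. The first bound lets us take $\chi_h\le C$.
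\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:char}]
Let $\mu_t$ and $\mu'_t$ be the laws given by $P$ and $P'$ from a common starting point, say at time $0$. Let $f$ be Lipschitz with $|f|\le1$, and put $u_t=Q_{T-t}f$. Coupling two starting configurations within one Brownian web gives $\Lip(u_t)\le C(T-t)^{-1/2}$. The function $\varphi(t)=(\mu_t-\mu'_t)u_t$ satisfies
\[
\varphi(t+h)-\varphi(t)=(\mu_t-\mu'_t)(P_{t,t+h}-Q_h)u_{t+h}+\mu'_t(P_{t,t+h}-P'_{t,t+h})u_{t+h}.
\]
By Lemma \ref{lem:short}, $\varphi$ is Lipschitz on $[0,T]$. The same lemma and dominated convergence give
\[
|\varphi'(t)|\le C(T-t)^{-1/2}\|\mu_t-\mu'_t\|_{\rm TV}\qquad\text{for almost every }t.
\]
Integrating and taking the supremum over $f$, we obtain
\[
\|\mu_T-\mu'_T\|_{\rm TV}\le C\int_0^T(T-t)^{-1/2}\|\mu_t-\mu'_t\|_{\rm TV}\,dt .
\]
Hence $\mu_T=\mu'_T$ whenever $2C\sqrt T<1$. By the Markov property, $P=P'$.
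\end{proof}

\begin{thebibliography}{99}

\bibitem{D84} R.~Durrett. Oriented percolation in two dimensions. {\it Ann. Probab.} 12 (1984), 999--1040.

\bibitem{EK86} S.~N.~Ethier and T.~G.~Kurtz. {\it Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{FINR04} L.~R.~G.~Fontes, M.~Isopi, C.~M.~Newman and K.~Ravishankar. The Brownian web: characterization and convergence. {\it Ann. Probab.} 32 (2004), 2857--2883.

\bibitem{GPS18} C.~Garban, G.~Pete and O.~Schramm. The scaling limits of near-critical and dynamical percolation. {\it J. Eur. Math. Soc.} 20 (2018), 1195--1268.

\bibitem{HW09a} C.~Howitt and J.~Warren. Consistent families of Brownian motions and stochastic flows of kernels. {\it Ann. Probab.} 37 (2009), 1237--1272.

\bibitem{HW09} C.~Howitt and J.~Warren. Dynamics for the Brownian web and the erosion flow. {\it Stochastic Process. Appl.} 119 (2009), 2028--2051. Numbering as in arXiv:math/0702542.

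\bibitem{K89} T.~Kuczek. The central limit theorem for the right edge of supercritical oriented percolation. {\it Ann. Probab.} 17 (1989), 1322--1332.

\bibitem{NRS10} C.~M.~Newman, K.~Ravishankar and E.~Schertzer. Marking $(1,2)$ points of the Brownian web and applications. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 537--574.

\bibitem{RVV26} J.~Ransford, B.~Vet\H{o} and B.~Vir\'ag. The dynamical Sepp\"al\"ainen--Johansson model and the Brownian web landscape. arXiv:2611.16599.

\bibitem{RS22} K.~Ravishankar and K.~Saha. Convergence of the dynamical discrete web to the dynamical Brownian web. arXiv:2207.03458.

\bibitem{RY99} D.~Revuz and M.~Yor. {\it Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem{SS13} A.~Sarkar and R.~Sun. Brownian web in the scaling limit of supercritical oriented percolation in dimension $1+1$. {\it Electron. J. Probab.} 18 (2013), no.~21.

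\bibitem{SS19} E.~Schertzer and R.~Sun. Perturbations of supercritical oriented percolation and sticky Brownian webs. In {\it Sojourns in Probability Theory and Statistical Physics II}, Springer, 2019. Numbering as in arXiv:1811.01849.

\bibitem{SSS14} E.~Schertzer, R.~Sun and J.~M.~Swart. Stochastic flows in the Brownian web and net. {\it Mem. Amer. Math. Soc.} 227 (2014), no.~1065.

\bibitem{SS08} R.~Sun and J.~M.~Swart. The Brownian net. {\it Ann. Probab.} 36 (2008), 1153--1208.

\bibitem{SSY24} R.~Sun, J.~M.~Swart and J.~Yu. Universality of the Brownian net. arXiv:2401.09370.

\end{thebibliography}

\end{document}
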